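\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\head}[1]{\vskip 2mm\textbf{\emph{#1}}}

\begin{document}

\title{Extremal Rotating Horizons beyond Toric Symmetry:\\ Phase Space and Local Symmetry Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We construct a classical phase space for every rotating Near-Horizon Extremal Geometry (NHEG) with compact horizon sections. The construction holds in any dimension $d$, for any generally covariant Lagrangian of the metric, tensor matter and Abelian field strengths. It uses a single rotational Killing vector. The elements of the phase space are smooth solutions labelled by a function on the whole horizon. The symplectic current vanishes, and the charges are integrable at every point of the phase space. They obey a local extension of the NHEG algebra of Comp\`ere, Hajian, Seraj and Sheikh-Jabbari, with the Wald entropy \emph{density} as central term. In Einstein gravity they are the unmodified Iyer-Wald charges. We also prove that for $d\geq5$ the original NHEG algebra has no unitary representation of positive energy.
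\end{abstract}

\maketitle

The entropy of an extremal black hole can be computed from its throat alone. This has motivated a long search for a symmetry of the throat which encodes the entropy. The prototype is the near-horizon limit of extremal Kerr \cite{BH}, and recent rigidity theorems show that its structure is universal. In vacuum Einstein gravity with cosmological constant $\Lambda\leq0$, the near-horizon geometry of any rotating extremal horizon with compact section $\cH$ takes the form \cite{DL}
\begin{align}\label{NHEG}
\overline{ds}^2={}&\Gamma(x)\Big(-r^2dt^2+\frac{dr^2}{r^2}\Big)\nonumber\\
&+q_{AB}(dx^A+K^Ardt)(dx^B+K^Brdt).
\end{align}
Here $K\not\equiv0$ is a Killing vector of $(\cH,q)$ which preserves $\Gamma>0$. The same holds with matter obeying the null and strong energy conditions \cite{Colling}. The orbits of $K$ need not close, and $K$ may have zeros. Besides $K$, the metric has the $sl(2,\mathbb R)$ Killing vectors
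\begin{equation}\label{sl2}
\begin{split}
\xi_-&=\p_t,\qquad \xi_0=t\p_t-r\p_r,\\
\xi_+&=\tfrac12(t^2+r^{-2})\p_t-tr\p_r-r^{-1}K.
\end{split}
\end{equation}

We consider any Lagrangian $d$-form $\bL$ built covariantly from the metric, its curvature, tensor matter fields, Abelian two-form field strengths, and finitely many of their covariant derivatives. By an NHEG we mean a smooth solution $\bar\Phi$ with metric \eqref{NHEG} in which all fields are invariant under $K$ and \eqref{sl2}. We take $\cH$ closed, connected and oriented, and set $\hbar=1$. The Wald entropy is \cite{IW}
\begin{equation}\label{Wald}
S=\int d\cH\,s,\qquad s=-2\pi E^{\mu\nu\alpha\beta}\eps^\perp_{\mu\nu}\eps^\perp_{\alpha\beta},
\end{equation}
where $d\cH=\sqrt q\,d^{d-2}x$, $\eps^\perp=\Gamma dt\wedge dr$, and $E^{\mu\nu\alpha\beta}$ is the Euler-Lagrange derivative of the Lagrangian with respect to the Riemann tensor.

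Earlier work on the symmetries of such throats follows two lines. The first is Kerr/CFT \cite{GHSS}, where a Virasoro central charge is evaluated on the background. Azeyanagi \emph{et al.} \cite{ACOTT} matched it with the Wald entropy for pure metric theories in four dimensions, assuming that the charges are integrable. The match is sensitive to boundary terms in the symplectic structure \cite{ACOTT,mismatch}. The second line is due to Comp\`ere, Hajian, Seraj and Sheikh-Jabbari (CHSS) \cite{CHSS1,CHSS2}, who built a nonlinear phase space for vacuum Einstein NHEGs with $U(1)^{d-3}$ symmetry. This class excludes the Myers-Perry black holes in $d\geq6$. Their symmetry parameters depend only on the $d-3$ angles, and so are in general discontinuous on the rotation axes. Their boundary term contains a coefficient which affects the central charge and is fixed by a separate requirement. Javadinezhad, Oblak and Sheikh-Jabbari \cite{JOS} studied the resulting group when the orbits of $K$ close. They noted that the abstract algebra allows a central charge depending on the transverse angles, and proposed a formal quantization.

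In this paper we construct the phase space for all NHEGs in all the theories above. The symmetry parameter is an arbitrary smooth function on $\cH$, so the algebra is enlarged even for Kerr. Integrability is proved, and no boundary term enters the charges in Einstein gravity. The main tool is a local identity, Eq.~\eqref{key}, which relates the Noether charge of $\xi_0$ to the entropy density. We first state the results and then derive them.

\vskip 2mm
\noindent\textbf{Summary of the results:}

\head{The phase space.} For a function $u$ on $\cH$ write $u'=K^A\p_Au$. Let $F\in C^\infty(\cH)$ satisfy
\begin{equation}
e^\Psi\equiv1+F'>0,
\end{equation}
and let $f(x)$ be the point reached from $x$ by following $K$ for a time $F(x)$. Define
\begin{equation}\label{XF}
X_F:(t,r,x)\mapsto(t,\,re^{-\Psi(x)},\,f(x)).
\end{equation}
The phase space $\cG$ is the family of solutions $X_F^*\bar\Phi$, parametrized by $F$. Their metrics are
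\begin{align}\label{metrics}
ds^2={}&\Gamma\Big[-e^{-2\Psi}r^2dt^2+\Big(\frac{dr}{r}-d\Psi\Big)^2\Big]\nonumber\\
&+q_{AB}(dx^A+K^A\varpi)(dx^B+K^B\varpi),
\end{align}
with $\varpi=e^{-\Psi}rdt+dF$. They are smooth, including at the zeros of $K$. The symmetry generators are
\begin{equation}\label{chi}
\chi[\eps]=\eps K-\eps'\,r\p_r,\qquad \eps\in C^\infty(\cH).
\end{equation}

Our first result is the following.

(A) \emph{With the boundary terms \eqref{Y} and \eqref{theta2}, the symplectic current vanishes identically on $\cG$. The surface symplectic form is $\Omega=\delta\Theta$, with}
\begin{equation}\label{Theta}
\Theta=\int d\cH\Big(j\,e^\Psi\delta F+\frac{s}{4\pi}\Psi'\delta\Psi\Big).
\end{equation}
\emph{In Einstein gravity neither boundary term affects $\Omega$.}

The function $j$ is given in \eqref{j}. It is $K$-invariant, and $\mathcal J=\int d\cH\,j$ is the Noether charge of $K$. In Einstein gravity with any $\Lambda$,
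\begin{equation}\label{Einstein}
s=\frac1{4G},\qquad j=\frac{|K|^2}{16\pi G\,\Gamma}.
\end{equation}
Along each closed orbit of $K$, \eqref{Theta} is the Alekseev-Shatashvili potential of a Virasoro coadjoint orbit \cite{AS}.

\head{The local NHEG algebra.} The charges have the following properties.

(B) \emph{The charge of $\chi[\eps]$ is finite and integrable on all of $\cG$, and is the same on all surfaces homologous to $\cH$. It equals}
\begin{equation}\label{T}
\begin{split}
L[\eps]&=\int d\cH\,\eps\,T,\\
T&=j\,e^{2\Psi}+\frac{s}{4\pi}\big(\Psi'^2-2\Psi''\big).
\end{split}
\end{equation}
\emph{The Poisson brackets are}
\begin{equation}\label{algebra}
\{L[\eps_1],L[\eps_2]\}=L[\eps_1\eps_2'-\eps_2\eps_1']-\int d\cH\,\frac{s}{2\pi}\,\eps_1\eps_2'''.
\end{equation}

(C) \emph{Suppose $s>0$ and $j\geq0$, as in \eqref{Einstein}. The null directions of $\Omega$ are exactly the shifts of $F$ by $K$-invariant functions, and the charges determine $F$ up to such a shift. Moreover $L[1]\geq\mathcal J$, with equality only for $\Psi=0$.}

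The CHSS charges and algebra are a special case. Suppose there is a $U(1)^{d-3}$ symmetry, with $K=\vec k\cdot\p_{\vec\varphi}$ and remaining coordinate $\theta$. A function of $\vec\varphi$ alone becomes smooth on $\cH$ when multiplied by a cutoff in $\theta$ which vanishes near the axes. Since \eqref{T} and \eqref{algebra} contain no $\theta$ derivatives of $F$ or $\eps$, the cutoff can be removed by dominated convergence. For $L_{\vec m}=L[e^{i\vec m\cdot\vec\varphi}]$ and $[\ ,\ ]=i\{\ ,\ \}$ we get
\begin{equation}\label{modes}
[L_{\vec m},L_{\vec n}]=\vec k\cdot(\vec m-\vec n)L_{\vec m+\vec n}+\frac{S}{2\pi}(\vec k\cdot\vec m)^3\delta_{\vec m+\vec n,0}.
\end{equation}
This is the algebra of \cite{CHSS1}, with $S$ now the Wald entropy. In vacuum with $\Lambda=0$ one has $\mathcal J=S/2\pi$ \cite{HSS}. For $\theta$-independent $F$ and $\eps$ we may then replace $j$ by $1/8\pi G$, and $T$ becomes the stress tensor of \cite{CHSS1}.

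For Kerr with angular momentum $J$, \eqref{algebra} is a family of Virasoro algebras labelled by the latitude, with central charge density $dc=6J\sin\theta\,d\theta$. The total is the value $c=12J$ of \cite{GHSS}.

Our last result concerns unitary representations, meaning nonzero representations on an inner product space with $L[\eps]^\dagger=L[\eps^*]$.

(D) \emph{For $d\geq5$, $\vec k\neq0$ and $S>0$, the algebra \eqref{modes} has no unitary representation in which $L_{\vec0}$ is diagonalizable and bounded below. For $d\geq4$ and $s>0$, the algebra \eqref{algebra} has no unitary representation containing a lowest-weight vector.}

A lowest-weight vector is a common eigenvector of the $L[u]$ with $u'=0$ which is annihilated by $L[\eps]$ whenever $\eps'=i\lambda\eps$ with $\lambda>0$.

\head{On the generator and its exponentiation.} Consider a vector field which commutes with $\xi_-$ and $\xi_0$, is tangent to the slices of constant $t$, and moves points of $\cH$ along $K$. It has the form $\eps K-w\,r\p_r$ with $\eps,w$ functions on $\cH$. Its divergence is $\eps'-w$, so preservation of the volume form gives \eqref{chi}.

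For $\eps=\eps(\varphi)$ this is the generator of \cite{GHSS}. CHSS added the term $-\eps'r^{-1}\p_t$, because otherwise the term $d\Psi^2$ in \eqref{metrics} is singular at the poles. For $F\in C^\infty(\cH)$ there is no such singularity.

On each orbit of $K$, the map $f$ acts on the flow parameter by $\tau\mapsto\tau+F$. This map is increasing and has bounded displacement, so $f$ is bijective. Its Jacobian with respect to $d\cH$ is $\det(1+K\otimes dF)=e^\Psi$. Hence $f$ and $X_F$ are diffeomorphisms, and
\begin{equation}\label{chain}
(u\circ f)'=e^\Psi\,u'\circ f,\qquad f^*d\cH=e^\Psi d\cH .
\end{equation}
It follows that $X_{F_1}\circ X_F=X_{F+F_1\circ f}$. The $X_F$ form a group, in which the inverse of $F$ is $-F\circ f^{-1}$. They preserve $t$ and the vector fields $\xi_-$, $\xi_0$ and $\eta\equiv r\p_r$.

The variation $\delta_\eps\Phi=\Lie_{\chi[\eps]}\Phi$ therefore acts on $\cG$ by
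\begin{equation}\label{dF}
\delta_\eps F=\eps\,e^\Psi,\qquad\delta_\eps\Psi=\eps\Psi'+\eps',
\end{equation}
and every tangent vector to $\cG$ is of this form. We can also refer a variation $\delta F$ to the background. Differentiating \eqref{XF} gives
\begin{equation}\label{target}
\delta\Phi=X_F^*\Lie_{\chi[\bar\eps]}\bar\Phi,\qquad
\bar\eps\circ f=\delta F,\quad\bar\eps'\circ f=\delta\Psi .
\end{equation}

\head{The symplectic structure.} We first treat tensor matter and add gauge fields later. On-shell $\delta\bL=d\bth$. Iyer and Wald \cite{IW} showed that the covariant potential $\bth$ and the Noether charge $\bQ_\chi$ can be chosen so that, on-shell and for every $\chi$,
\begin{align}
d\bQ_\chi&=\bth(\Lie_\chi\Phi)-i_\chi\bL,\label{Noether}\\
Q^{\mu\nu}_\chi&=\sqrt{-g}\,\big(W^{\mu\nu}{}_\alpha\chi^\alpha-2E^{\mu\nu\alpha\beta}\nabla_\alpha\chi_\beta\big).\label{IWform}
\end{align}
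The tensor $W$ is built locally from the fields, and we will not need its form. We represent $(d-2)$-forms by antisymmetric densities, so that $d\bQ$ corresponds to $\p_\nu Q^{\mu\nu}$. In Einstein gravity $\bth$ is the Lee-Wald potential \cite{LW}, $W=0$, and $E^{\mu\nu\alpha\beta}=g^{\mu[\alpha}g^{\beta]\nu}/16\pi G$.

Take an orthonormal frame with $\hat0$ normal to the slices and $\hat1$ along $\eta$. Let $\bY$ be the $(d-2)$-form whose only independent components are
\begin{align}\label{Y}
Y^{\hat0\hat A}=2\sqrt{-g}\,\Big[&\big(E^{\hat0\hat A\hat0\hat B}-E^{\hat0\hat1\hat0\hat1}\delta^{\hat A\hat B}\big)\delta g_{\hat0\hat B}\nonumber\\
&-\big(E^{\hat A\hat B\hat0\hat1}+E^{\hat0\hat A\hat1\hat B}\big)\delta g_{\hat1\hat B}\Big].
\end{align}
It is covariant under every $X_F$. It vanishes identically whenever $E^{\mu\nu\alpha\beta}\propto g^{\mu[\alpha}g^{\beta]\nu}$, in particular in Einstein and $f(R)$ gravity. We define
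\begin{equation}\label{theta2}
\bth_1=\bth+d\bY,\qquad\bth_2=\bth_1-d\,i_\eta\bth_1,
\end{equation}
and take $\boldsymbol\omega=\delta\bth_2$ as the symplectic current. The subtraction in $\bth_2$ is borrowed from \cite{CHSS1}. Here it serves only to make all components of $\boldsymbol\omega$ vanish.

On a diffeomorphism orbit the Noether charge provides a symplectic potential \cite{edge}. Let $\tilde\bQ_\chi=\bQ_\chi+\bY(\Lie_\chi\Phi)$, which obeys \eqref{Noether} with $\bth_1$ in place of $\bth$. Define a one-form on $\cG$ by
\begin{equation}\label{Thetadef}
\Theta(\delta_\eps)=\oint\tilde\bQ_{\chi[\eps]},
\end{equation}
where the integral is taken at fixed $t,r$. For two generators $\chi_1,\chi_2$, the commutator $[\delta_1,\delta_2]$ is generated by $[\chi_2,\chi_1]$. Covariance gives $\Lie_{\chi_2}\tilde\bQ_{\chi_1}=\delta_2\tilde\bQ_{\chi_1}+\tilde\bQ_{[\chi_2,\chi_1]}$. Therefore $\Omega=\delta\Theta$ satisfies
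\begin{align}\label{IWcharge}
\Omega(\delta_1,\delta_2)&=\oint\big(\delta_1\tilde\bQ_{\chi_2}-\Lie_{\chi_2}\tilde\bQ_{\chi_1}\big)\nonumber\\
&=\oint\big(\delta_1\tilde\bQ_{\chi_2}-i_{\chi_2}\bth_1(\delta_1\Phi)\big).
\end{align}
The term $i_{\chi_2}i_{\chi_1}\bL$ drops out because both vectors and the surface are tangent to one slice. The last line is the Iyer-Wald variation of the charge of $\chi_2$. It remains to evaluate \eqref{Thetadef}.

\head{The entropy density from the scaling charge.} On the background, set $\rho=\ln r$ and use the coframe
\begin{equation*}
\sigma^0=rdt,\qquad\sigma^1=d\rho,\qquad\sigma^A=dx^A+K^Ardt,
\end{equation*}
with dual frame $e_0=r^{-1}\p_t-K$, $e_1=\p_\rho$, $\p_A$. Indices $0,1$ signal frame components, in which $\sqrt{-g}$ stands for $\Gamma\sqrt q$. They are related to components in the coordinates $(t,\rho,x)$ by
\begin{equation}\label{frame}
\begin{split}
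&Q^{t\rho}=Q^{01},\qquad Q^{tA}=Q^{0A},\\
&Q^{A\rho}=r\,(Q^{A1}-K^AQ^{01}).
\end{split}
\end{equation}
The frame and $\chi[\eps]$ are invariant under $\xi_-$ and $\xi_0$. The frame components of $\tilde\bQ_{\chi[\eps]}$ thus depend only on $x$, and we may compute them on the surface $\cH_0$ at $t=\rho=0$.

Consider the Killing vectors
\begin{equation}
\zeta=\tfrac12\xi_--\xi_+-K,\qquad p=\tfrac12\xi_-+\xi_+ .
\end{equation}
They obey $[\xi_-,\zeta]=-\xi_0$, $[\xi_0,\zeta]=-p$ and $[\zeta,p]=\xi_0$. To first order around $\cH_0$ we have $\zeta=\rho\,e_0+t\,e_1$, so $\zeta$ is the boost with bifurcation surface $\cH_0$ used in \cite{HSS}. On $\cH_0$ it acts by $\Lie_\zeta e_0=-e_1$ and $\Lie_\zeta e_1=-e_0$. A boost-invariant tensor has no components with an odd number of indices in $\{0,1\}$. This applies on $\cH_0$ to $E$, $\bQ_K$ and $\bQ_\zeta$. Using $\nabla_0\zeta_1=\Gamma$ and $s=-8\pi\Gamma^2E^{0101}$ in \eqref{IWform}, we find there
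\begin{equation}\label{Qzeta}
Q_\zeta^{01}=\frac{\sqrt q\,s}{2\pi},\qquad Q_\zeta^{AB}=2N^{AB},
\end{equation}
where $N^{AB}=-2\Gamma^2\sqrt q\,E^{AB01}$ is antisymmetric.

For any two of the background Killing vectors, $\Lie_\xi\bQ_{\tilde\xi}=\bQ_{[\xi,\tilde\xi]}$. Taking $\xi=\zeta$ gives, on $\cH_0$,
\begin{equation}\label{boost}
Q_p^{A1}=Q_{\xi_0}^{0A},\qquad Q_{\xi_0}^{01}=Q_p^{01}=0 .
\end{equation}
Next take $\tilde\xi=\zeta$ and $\xi=\xi_-,\xi_0$. With \eqref{frame} and \eqref{boost} this gives, on $\cH_0$,
\begin{align*}
\p_tQ_\zeta^{At}&=-Q_{\xi_0}^{At}=Q_{\xi_0}^{0A},\\
\p_\rho Q_\zeta^{A\rho}&=Q_p^{A\rho}+Q_\zeta^{A\rho}=Q_{\xi_0}^{0A}-K^AQ_\zeta^{01}.
\end{align*}
The term $Q_\zeta^{A\rho}$ appears because $Q$ is a density and $\p_\mu\xi_0^\mu=1$ in these coordinates. Finally, $\zeta$ is a symmetry which vanishes on $\cH_0$, so \eqref{Noether} implies $\p_\nu Q_\zeta^{A\nu}=0$ there. Inserting the last two equations and \eqref{Qzeta}, we obtain
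\begin{equation}\label{key}
Q_{\xi_0}^{0A}=\frac{\sqrt q\,s}{4\pi}K^A-\p_BN^{AB}.
\end{equation}
This identity eliminates the theory-dependent tensor $W$ from the central term.

\head{Evaluation of the symplectic form.} Write the generator as $\chi[\eps]=\eps K+\eps'(\xi_0-t\xi_-)$. At $t=0$,
\begin{equation*}
\nabla_\alpha\chi_\beta=\eps\nabla_\alpha K_\beta+\eps'\nabla_\alpha(\xi_0)_\beta+Z_{\alpha\beta},
\end{equation*}
where the nonzero frame components of $Z$ are
\begin{gather*}
Z_{00}=\Gamma\eps',\qquad Z_{01}=\Gamma\eps'',\qquad Z_{0B}=-2\eps'K_B,\\
Z_{A1}=-\Gamma\p_A\eps',\qquad Z_{AB}=K_B\p_A\eps .
\end{gather*}
Since $\delta g_{\alpha\beta}=2Z_{(\alpha\beta)}$, we have $\delta g_{0B}=-2\eps'K_B$ and $\delta g_{1B}=-\Gamma\p_B\eps'$. Equation \eqref{IWform} and boost invariance now give
\begin{align*}
Q_\chi^{01}&=\eps\,Q_K^{01}+\frac{\sqrt q\,s}{4\pi}\eps''+\frac1\Gamma N^{AB}K_B\p_A\eps,\\
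Q_\chi^{0A}&=\eps'Q_{\xi_0}^{0A}-U^A,
\end{align*}
with $U^A=2\Gamma\sqrt q\,(E^{0A0B}\delta g_{0B}-E^{0A1B}\delta g_{1B})$. The boundary term \eqref{Y} has $Y^{01}=0$ and
\begin{equation*}
Y^{0A}=U^A-\frac{\sqrt q\,s}{2\pi}\eps'K^A-N^{AB}\p_B\eps' .
\end{equation*}
Adding these and using \eqref{key},
\begin{equation}\label{Q0A}
\tilde Q_\chi^{0A}=-\frac{\sqrt q\,s}{4\pi}\eps'K^A-\p_B\big(\eps'N^{AB}\big).
\end{equation}

By \eqref{target}, the value of $\Theta$ at $F$ is the background integral of $\tilde\bQ_{\chi[\bar\eps]}$ over the image under $X_F$ of a surface of fixed $t,r$. That image is the graph $\rho=a(x)$ in the same slice, with $a\circ f=\text{const}-\Psi$. We orient it as the inner boundary of the region $\rho>a$, so that
\begin{equation*}
\Theta=-\int d^{d-2}x\,\big(\tilde Q^{01}_{\chi[\bar\eps]}-\tilde Q^{0A}_{\chi[\bar\eps]}\,\p_Aa\big).
\end{equation*}
The last term of \eqref{Q0A} integrates to zero because $N^{AB}$ is antisymmetric. The term $s\bar\eps''$ integrates to zero because $K$ preserves $s\,d\cH$. We are left with
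\begin{gather}
\Theta=\int d\cH\Big(j\,\bar\eps-\frac{s}{4\pi}\bar\eps'a'\Big),\label{Thetabar}\\
\sqrt q\,j=-Q_K^{01}+\p_A\big(\Gamma^{-1}N^{AB}K_B\big).\label{j}
\end{gather}
In Einstein gravity $N^{AB}=0$, and $2\nabla_0K_1=-|K|^2$ gives \eqref{Einstein}. In all cases $j$ and $s$ are constant along $K$, hence invariant under $f$. Changing variables with \eqref{chain} and \eqref{target}, and using $a'\circ f=-e^{-\Psi}\Psi'$, turns \eqref{Thetabar} into \eqref{Theta}.

We now show that $\boldsymbol\omega=0$. By \eqref{Noether} and \eqref{Q0A}, on the background $\theta_1^t=\p_A\tilde Q^{0A}=-\sqrt q\,s\,\bar\eps''/4\pi$. Pulling back by $X_F$ gives
\begin{equation}\label{thetat}
\theta_1^t=-\delta\Big(\frac{\sqrt q\,s}{4\pi}\Psi'\Big)
\end{equation}
at every point of $\cG$. Decompose $\bth_1=rdt\wedge\boldsymbol\alpha+\boldsymbol\beta$, where $\boldsymbol\alpha$ and $\boldsymbol\beta$ contain no $dt$. By invariance under $\xi_-$ and $\xi_0$, their components do not depend on $t$ or $\rho$. Hence $\Lie_\eta\bth_1=rdt\wedge\boldsymbol\alpha$, and Cartan's formula gives
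\begin{equation}
\bth_2=\boldsymbol\beta+\delta(i_\eta\bL).
\end{equation}
By \eqref{thetat}, $\boldsymbol\beta$ is a total variation. Thus $\boldsymbol\omega=\delta\bth_2=0$.

On a slice, $i_\eta\bth_1=i_\eta\boldsymbol\beta$ is also a total variation. Passing from $\bth_1$ to $\bth_2$ therefore leaves $\Omega$ and \eqref{IWcharge} unchanged. This proves (A) for tensor matter.

\head{Gauge fields.} An invariant closed field strength has the form $\mathcal F=\mathcal E(x)\,\sigma^1\wedge\sigma^0+\frac12B_{AB}\,\sigma^A\wedge\sigma^B$, and closure implies $i_K\mathcal F=-d\mathcal E$. The potential $\theta^\mu$ contains a term $D^{\mu\nu}\delta A_\nu$, where $D^{\mu\nu}$ is gauge invariant and the field equation is $\p_\nu D^{\mu\nu}=0$. Under $\delta A=i_\chi\mathcal F+d\nu$, the charge \eqref{IWform} acquires the extra term $\nu D^{\mu\nu}$.

We lift the vector fields to the $U(1)$ bundle by assigning the background gauge parameters
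\begin{gather*}
\nu_K=\mathcal E,\qquad\nu_\eta=0,\qquad\nu_{\chi[\eps]}=\eps\,\mathcal E,\\
\nu_{\xi_-}=r\mathcal E,\qquad\nu_{\xi_0}=tr\mathcal E,\qquad\nu_{\xi_+}=\frac{t^2r^2-1}{2r}\mathcal E .
\end{gather*}
The lifts of $K$ and $\eta$ commute, so $X_F$ lifts with the same group law. The Killing vectors satisfy $i_\xi\mathcal F+d\nu_\xi=0$ and $\xi(\nu_{\tilde\xi})=\nu_{[\xi,\tilde\xi]}$. Moreover $\nu_\zeta=0$ on $\cH_0$, and $\nu_{\chi[\eps]}=\eps\nu_K+\eps'\nu_{\xi_0}$ at $t=0$. The extra term therefore has all the properties of $W\!\cdot\chi$ used above, and the proof of (A) is unchanged. For example, the Maxwell Lagrangian $-\frac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}$ adds $\mathcal E^2/\Gamma$ to $j$ and does not change $s$.

\head{Integrability and the conserved charges.} Varying \eqref{Theta} and integrating by parts along $K$,
\begin{equation}\label{Omega}
\Omega(\delta_1,\delta_2)=2\!\int\! d\cH\Big(j\,\delta_1F'\delta_2F+\frac{s}{4\pi}\delta_1\Psi'\delta_2\Psi\Big).
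\end{equation}
Insert \eqref{dF} for $\delta_2$. Since $2e^\Psi\delta F'=\delta e^{2\Psi}$, the result is
\begin{equation}
\Omega(\delta,\delta_\eps)=\delta\int d\cH\,\eps\,T,
\end{equation}
with $T$ as in \eqref{T}. The charges are thus integrable on all of $\cG$. The exterior derivative of the Iyer-Wald integrand built from $\bth_2$ is $\boldsymbol\omega(\delta,\delta_\eps)=0$. By Stokes' theorem the charges agree on all homologous surfaces, and in particular are conserved.

From \eqref{dF} one finds
\begin{equation}
\delta_\eps T=\eps T'+2\eps'T-\frac{s}{2\pi}\eps'''.
\end{equation}
The bracket $\{L[\eps_1],L[\eps_2]\}=\delta_{\eps_2}L[\eps_1]$ gives \eqref{algebra} after one integration by parts. This proves (B).

For (C), express \eqref{Omega} through $\bar\eps_1,\bar\eps_2$ and choose $\bar\eps_2=\bar\eps_1'$. Then
\begin{equation*}
\Omega=2\int d\cH\Big(j\,(\bar\eps_1')^2+\frac{s}{4\pi}(\bar\eps_1'')^2\Big).
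\end{equation*}
A null vector must have $\bar\eps_1''=0$. Then $\int d\cH\,(\bar\eps_1')^2=0$ by parts, so $\delta_1F'=0$. Conversely, such variations are null by \eqref{Omega}. Next, $\int d\cH\,jF'=0$ gives
\begin{equation}\label{energy}
L[1]=\mathcal J+\int d\cH\Big(j\,F'^2+\frac{s}{4\pi}\Psi'^2\Big)\geq\mathcal J .
\end{equation}
Equality forces $F''=0$ and hence $F'=0$.

Finally, \eqref{chain} gives the finite transformation law
\begin{equation*}
T[F+F_1\circ f]=e^{2\Psi}\,T[F_1]\circ f+\frac{s}{4\pi}(\Psi'^2-2\Psi'').
\end{equation*}
Suppose $T[F_1]=T[F_2]$, and compose both with $X_{F_2}^{-1}$. Then $X_{F_1}\circ X_{F_2}^{-1}$ has the charges of the background and saturates \eqref{energy}. Hence $F_1-F_2$ is $K$-invariant, which completes (C).

\head{The obstruction to quantization.} We use the theorem of Friedan, Qiu and Shenker \cite{FQS}. If the Gram matrices of a lowest-weight Virasoro module are nonnegative at all levels, then $c\geq1$ or $c=1-6/[m(m+1)]$ with integer $m\geq2$. In particular $0<c<\frac12$ is impossible.

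In each case below there are angles $\vec\varphi$ with $K=\vec k\cdot\p_{\vec\varphi}$, and a transverse space $D$ which is a point, a torus or a ball. Let $u,v$ be constants, trigonometric polynomials or compactly supported smooth functions on $D$, respectively. Choose a lattice vector $\vec e$ with $\lambda=\vec k\cdot\vec e>0$. Let $dc$ be the push-forward of $(6\lambda/\pi)\,s\,d\cH$ to $D$. The operators
\begin{equation*}
\ell_n(u)=\frac1\lambda L[u\,e^{in\vec e\cdot\vec\varphi}]+\frac{\delta_{n,0}}{24}\int u\,dc
\end{equation*}
satisfy
\begin{align}\label{loop}
[\ell_m(u),\ell_n(v)]={}&(m-n)\,\ell_{m+n}(uv)\nonumber\\
&+\frac{m^3-m}{12}\delta_{m+n,0}\int uv\,dc .
\end{align}
A real linear functional $h$ defines Gram matrices through $\ell_0(u)|h\rangle=h(u)|h\rangle$ and $\ell_n(u)|h\rangle=0$ for $n>0$. We claim that if they are all nonnegative, then
\begin{equation}\label{gap}
c(B)\notin(0,\tfrac12)
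\end{equation}
for every open ball $B$ with compact closure in $D$. When $D$ is a point, $B=D$.

To see this, note that level one gives $h(|u|^2)\geq0$, so $h$ is a positive measure. On a torus this is Bochner's theorem. On a ball, take $u\geq0$ and a real cutoff $w$ equal to one on the support of $u$. For every $\kappa>0$ the function $u+\kappa w^2=w^2(u+\kappa)$ is a smooth square, so $h(u)\geq0$.

Now take $u$ real. By \eqref{loop}, the inner products of the vectors $\ell_{-n_1}(u)\cdots\ell_{-n_k}(u)|h\rangle$ are universal polynomials in $\int u^l\,dh$ and $\int u^l\,dc$, $l\geq2$. Let $u$ tend pointwise to the indicator function of $B$, with a uniform bound and a fixed compact support. These integrals tend to $h(B)$ and $c(B)$. The Gram matrices therefore tend to those of the Virasoro module with weight $h(B)$ and central charge $c(B)$. The limits are nonnegative, and \eqref{gap} follows from \cite{FQS}.

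Consider first the algebra \eqref{modes} with $d\geq5$. If $\vec k\cdot\mathbb Z^{d-3}$ is dense in $\mathbb R$, take $D$ to be a point and choose $\vec e$ with $0<6\lambda S/\pi<\frac12$. Otherwise a change of lattice basis gives $\vec k=(\lambda,0,\dots,0)$. We then take $\vec e=(1,0,\dots,0)$ and let $D$ be the torus of the other $d-4$ angles, on which $c$ is a positive multiple of the Haar measure. In both cases \eqref{gap} is violated. It remains to extract a functional $h$ from a representation as in (D).

Each $\ell_n(u)$ with $n>0$ lowers $L_{\vec0}$ by at least $\lambda$. Since $L_{\vec0}$ is bounded below, one of its eigenspaces contains a nonzero vector annihilated by all these operators. Let $V_0$ be the space of all such vectors in that eigenspace. The $\ell_0(u)$ commute and preserve $V_0$, and $\ell_0(1)$ is a constant there. For $\psi\in V_0$,
\begin{equation*}
2\langle\psi,\ell_0(|u|^2)\psi\rangle=\|\ell_{-1}(u)\psi\|^2\geq0 .
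\end{equation*}
Take $u=1+ze^{i\vec n\cdot\vec\varphi}$ with $|z|=1$. This bounds $\ell_0(\cos\vec n\cdot\vec\varphi)$ and $\ell_0(\sin\vec n\cdot\vec\varphi)$ in norm by $\ell_0(1)$, for all Fourier modes of $D$.

The $\ell_0(u)$ and the identity thus generate a commutative $C^*$-algebra on the completion of $V_0$. Let $h(u)$ be the value of one of its characters on $\ell_0(u)$. If $R$ is a combination of products of raising operators of fixed total level, then $R^\dagger R$ acts on $V_0$ as a positive operator which is polynomial in the $\ell_0(u)$. The character is nonnegative on it. All Gram matrices of $h$ are therefore nonnegative, which gives the contradiction.

For the algebra \eqref{algebra}, the lowest-weight vector supplies $h$ directly. The closure of the flow of $K$ in the isometry group of $\cH$ is a torus $T^b$ acting effectively. By the principal orbit theorem, $\cH$ contains an invariant open set $T^b\times D$ with $D$ a ball of dimension $d-2-b$. If this dimension is positive, $c$ has a smooth positive density and small balls violate \eqref{gap}. If it is zero, then $b\geq2$ and the frequencies $\vec k\cdot\vec e$ are dense, so a small $\lambda$ violates \eqref{gap}. This proves (D).

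\vskip 2mm
\noindent\textbf{Discussion and outlook.}
\vskip 1mm

The phase space of \cite{CHSS1} has a counterpart for every rotating NHEG considered here. Neither toric symmetry nor the vacuum Einstein equations are needed, because the entropy enters through \eqref{key}, which follows from $SL(2,\mathbb R)$ invariance and Noether's theorem. Together with \cite{DL}, results (A)--(C) cover every compact rotating extremal vacuum horizon with $\Lambda\leq0$. This includes the extremal Myers-Perry and Kerr-AdS horizons in all dimensions.

Two limitations should be kept in mind. First, in higher-derivative theories the central term depends on the boundary term, as it does in \cite{ACOTT}. Our choice \eqref{Y} is a single formula for all theories and vanishes in Einstein gravity, but we have not shown that it is unique or derived it from a variational principle. Second, we have not treated Chern-Simons terms, non-Abelian gauge fields or charged matter.

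Result (D) restricts the quantum theory. CHSS expected \eqref{modes} to be the symmetry of the quantized phase space, with $L_{\vec0}$ as a candidate Hamiltonian. For $d\geq5$ this is incompatible with unitarity and positive energy in the sense of (D). In particular, the formal continuous tensor products proposed in \cite{JOS} cannot be made into representations of \eqref{modes} of this kind. The single Virasoro algebra of four-dimensional Kerr/CFT is not affected.

The proof also shows what can replace the classical central term. Condition \eqref{gap} holds for any finite positive measure $c$ in \eqref{loop}. Shrinking $B$ shows that every point in the support of $c$ carries a mass of at least $\frac12$. Conversely, finitely many point masses, each at least one, are realized by a tensor product of unitary Virasoro modules. A unitary lowest-weight representation thus requires the entropy to be concentrated on finitely many orbits of $K$. For Kerr, a total central charge $12J$ allows at most $24J$ circles of latitude.

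Similar localization is known for positive energy representations of gauge groups \cite{JN}, and for modules of \eqref{loop} with finite-dimensional weight spaces \cite{map}. A discrete area density has also been proposed, on related grounds, for quantum null hypersurfaces \cite{CFL}. Whether such a discretization of \eqref{algebra} accounts for the microstates of extremal black holes remains open.

\end{document}
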